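\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of the orbital stability and instability of single-spike bound states in linear and nonlinear optical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Lin, Wei and Yao on the orbital stability of single-spike bound states of semiclassical nonlinear Schr\"odinger equations with critical exponent. We evaluate the second variation of the action on the infinitesimal translations and dilation of the bound state itself. This gives an explicit matrix of order $N+1$ which decides stability. The frequency stays fixed, and no eigenvalue of the linearized operator is computed. The argument also removes the parity conditions from the instability statements.
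\end{abstract}

\section{Introduction}

A linear optical lattice acts on a Bose--Einstein condensate as an external potential, while a nonlinear optical lattice makes the scattering length depend on position. For strong attractive interactions, a model containing both effects is the nonlinear Schr\"odinger equation
\begin{equation}\label{nls}
-ih\frac{\partial\psi}{\partial t}=h^2\Delta\psi-V\psi+m|\psi|^{p-1}\psi,\qquad x\in\R^N,\qquad p=1+\frac4N,
\end{equation}
with $0<h\ll1$. The planar condensate corresponds to $N=2$, and we allow $N=1,2,3$. For fixed $\lambda>0$, we consider bound states $\psi_h=e^{i\lambda t/h}u_h(x)$, where
\begin{equation}\label{ell}
h^2\Delta u_h-(V+\lambda)u_h+mu_h^p=0,\qquad 0<u_h\in H^1(\R^N).
\end{equation}
We call $\psi_h$ \emph{orbitally stable} if, for each $\epsilon>0$, all solutions starting sufficiently near $u_h$ in $H^1$ exist for $t\ge0$ and stay within $H^1$-distance $\epsilon$ of $\{e^{i\theta}u_h:\theta\in\R\}$. If this fails, we call it \emph{orbitally unstable}.

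For constant $V$ and $m$ the exponent $p$ is the threshold of instability, so small effects of the lattices decide the question. Fibich and Wang \cite{FW} treated radial $m$ and radial perturbations, and Fibich, Sivan and Weinstein \cite{FSW} treated one-dimensional nonlinear lattices. For $m\equiv1$, see Lin and Wei \cite{LW} and the perturbation analysis in \cite{SFEB}. The general problem was solved by Lin, Wei and Yao \cite{LWY}, whose proof is the only one known to us. They show that $u_h$ is unique and smooth in $\lambda$, expand the small eigenvalues of the linearized operator and the function $\partial_\lambda u_h$, and apply the theory of Grillakis, Shatah and Strauss \cite{GSS1,GSS2}. Our purpose is to prove their theorems without these steps.

Let $w=w(r)$, $r=|y|$, be the positive radial decaying solution of $\Delta w-w+w^p=0$, and put
\[
L_0=\Delta-1+pw^{p-1},\qquad G=(V+\lambda)m^{-N/2}.
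\]
Throughout, $x_0$ is a non-degenerate critical point of $G$ and $\omega=V(x_0)+\lambda$. When $V\equiv0$, this means that $x_0$ is a non-degenerate critical point of $m$. The $u_h$ are \emph{single-spike solutions concentrating at $x_0$}: as in \cite[Section 2]{LWY} and \cite{WZ}, there are points $x_h\to x_0$ with
\begin{equation}\label{spike}
u_h(x_h+hy)\to\big(\omega/m(x_0)\big)^{N/4}w(\sqrt\omega\,y)\quad\text{uniformly on }\R^N\text{ as }h\to0 .
\end{equation}
For $k=2$ or $4$ we use the hypothesis
\begin{itemize}
\item[$(H_k)$] $V,m\in C^k(\R^N)$ are bounded, $V\ge0$, $\inf m>0$, and their derivatives up to order $k$ are bounded by $Ce^{C|x|}$.
\end{itemize}
With $I_j=\int|y|^jw^{p+1}$, all integrals being over $\R^N$, the constants of \cite{LWY} are
\begin{gather*}
C_{N,1}=\frac{2(N+2)^2}{N^2I_4}\int r^2w^pL_0^{-1}(r^2w^p),\\
C_{N,2}=\frac{4(N+2)}{N^2I_4}\int r^2w^p\Phi_0,\qquad
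C_{N,3}=\frac{(N+2)I_2^2}{NI_0I_4}.
\end{gather*}
Here $\Phi_0(r)$ is the decaying solution of
\begin{equation}\label{Phi}
\Phi_0''+\frac{N-1}{r}\Phi_0'-\frac{2N}{r^2}\Phi_0-\Phi_0+pw^{p-1}\Phi_0=r^2w^p,\qquad\Phi_0(0)=\Phi_0'(0)=0 .
\end{equation}
It is needed only for $N\ge2$, since $C_{1,2}$ is multiplied by zero below. The main theorem concerns a nonlinear lattice alone.

\begin{thm}\label{t1}
Let $V\equiv0$ and assume $(H_4)$. Evaluating all functions at $x_0$, set
\begin{align*}
\Theta={}&C_{N,1}|\Delta m|^2+C_{N,2}\Big[N\sum_{i,j}(\partial_{ij}m)^2-|\Delta m|^2\Big]\\
&+C_{N,3}\,m\,\nabla\Delta m\cdot(\nabla^2m)^{-1}\nabla\Delta m-m\Delta^2m .
\end{align*}
Then, for each $\lambda>0$ and all sufficiently small $h$:
\begin{itemize}
\item[(i)] $\psi_h$ is orbitally stable if $x_0$ is a local maximum of $m$ and $\Theta>0$;
\item[(ii)] $\psi_h$ is orbitally unstable if $\nabla^2m(x_0)$ has a positive eigenvalue, or if $\Theta<0$.
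\end{itemize}
\end{thm}

The same proof covers the three cases that arise when both lattices are present. In each statement $h$ is sufficiently small.

\begin{thm}\label{t2}
Assume $(H_2)$ and $\nabla V(x_0)\ne0$. Then $\psi_h$ is orbitally unstable.
\end{thm}

\begin{thm}\label{t3}
Assume $(H_2)$, $\nabla V(x_0)=0$ and $\Delta V(x_0)\ne0$. If $x_0$ is a local minimum of $G$ and $\Delta V(x_0)>0$, then $\psi_h$ is orbitally stable. In all other cases it is orbitally unstable.
\end{thm}

\begin{thm}\label{t4}
Assume $(H_4)$, $\nabla V(x_0)=0$ and $\Delta V(x_0)=0$, and let $H(x_0)$ be given by \eqref{H}. If $x_0$ is a local minimum of $G$ and $H(x_0)>0$, then $\psi_h$ is orbitally stable. If $x_0$ is not a local minimum of $G$, or if $H(x_0)<0$, it is orbitally unstable.
\end{thm}

\noindent\textbf{Remark 1:} These statements contain Theorems 1.1--1.4 of \cite{LWY}, with a misprint in $H(x_0)$ corrected (see Remark 3). The stability assertions are the same, and the instability assertions need fewer hypotheses. For instance, Theorem 1.1 of \cite{LWY} gives instability when $\Theta>0$ and $\nabla^2m(x_0)$ has an odd number of positive eigenvalues.

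\medskip
\noindent\textbf{Remark 2:} Several ingredients are borrowed. Splitting off translations and dilation from a constrained quadratic form goes back to Weinstein \cite{W1}, and the dilation is a familiar test direction for instability \cite{FO}. It also occurs in \cite{LWY}, as the leading part of $\partial_\lambda u_h$. Lemma \ref{close} is a version of estimates in \cite{LWY}, and locates the spike by the same identity. Lemma \ref{crit}(i) is the classical criterion of \cite{W2,GSS1}. Linear counterparts of Lemma \ref{crit}(ii) are due to Grillakis \cite{Gr} and Jones \cite{J}. Ackermann and Weth \cite[Theorem 1.7]{AW} deduce its analogue for nonlinearities independent of $x$ using \cite{GSS2}. Our direct proof adapts the convexity argument of Laval, Mercier and Pellat \cite{LMP} for linear systems.

\medskip
Section 2 reduces the problem to a matrix. We compute this matrix for $V\equiv0$ in Section 3 and for general $V$ in Section 4. Appendix A proves Lemma \ref{crit}, so that the theory of \cite{GSS1,GSS2} is not needed.

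\section{Preliminaries}

We write $\ip{\cdot}{\cdot}$ for the $L^2$ pairing, to which $\perp$ always refers, and $\|\cdot\|$ for the $H^1$ norm. Put $D=y\cdot\nabla$ and $\Lambda=\frac N2+D$. We use two standard facts about $w$ \cite{W1,K}:
\begin{equation}\label{ground}
\ker L_0=\operatorname{span}\{\partial_1w,\dots,\partial_Nw\},\qquad
\ip{L_0\zeta}{\zeta}\le0\quad\text{for real }\zeta\in H^1,\ \zeta\perp w .
\end{equation}
Since $L_0$ is Fredholm, it has a bounded inverse $L_0^{-1}$ on $(\ker L_0)^\perp$.

Translate $x_0$ to the origin and replace $(V,\lambda,m,h)$ by $(V/\omega,\lambda/\omega,m/m(x_0),h/\sqrt\omega)$, rescaling $\psi$ and $t$ accordingly. This preserves stability and the sign of $\Theta$. Thus we may assume
\[
x_0=0,\qquad V(0)+\lambda=m(0)=1 .
\]
Choose the center $\xi=\xi_h$ to maximize $\int u_h(\xi+hy)w(y)\,dy$, and set
\[
v(y)=u_h(\xi+hy),\qquad W(y)=V(\xi+hy)+\lambda,\qquad K(y)=m(\xi+hy).
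\]
Then $v-w\perp\partial_jw$ for all $j$, and
\begin{equation}\label{v}
\Delta v-Wv+Kv^p=0 .
\end{equation}
By \eqref{spike}, $\xi=x_h+o(h)$ and $v\to w$ uniformly. In particular $\Delta v\ge\lambda v/2$ outside a fixed ball. Comparison and interior estimates give $v+|\nabla v|\le Ce^{-c|y|}$ uniformly in $h$, and $v\to w$ in $C^1_{\rm loc}$. Hence $\partial_jv\to\partial_jw$ and $\Lambda v\to\Lambda w$ in $L^2$.

Define
\[
L=\Delta-W+pKv^{p-1},\qquad Q(\phi,\chi)=-\ip{L\phi}{\chi},\qquad X=\{\phi\in H^1(\R^N;\R):\phi\perp v\},
\]
and write $Q(\phi)=Q(\phi,\phi)$. The following criterion is proved in Appendix A.

\begin{lem}\label{crit}
Fix $h$.
\begin{itemize}
\item[(i)] If $Q(\phi)\ge c\|\phi\|^2$ on $X$ for some $c>0$, then $\psi_h$ is orbitally stable.
\item[(ii)] If $Q(\phi)<0$ for some $\phi\in X$, then $\psi_h$ is orbitally unstable.
\end{itemize}
\end{lem}

The functions $\partial_jv$ and $\Lambda v$ are orthogonal to $v$, and $Q$ can be computed exactly on their span. Let
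\[
\cA(F)=\frac1{p+1}\int Fv^{p+1},\qquad\cB(F)=\frac12\int Fv^2 .
\]

\begin{lem}\label{ident}
For small $h$ we have $\partial_jv,\Lambda v\in X$ and
\begin{align}
0&=\cB(\partial_jW)-\cA(\partial_jK),\label{a}\\
Q(\partial_iv,\partial_jv)&=\cB(\partial_{ij}W)-\cA(\partial_{ij}K),\label{b}\\
Q(\partial_jv,\Lambda v)&=\cB\big((D+2)\partial_jW\big)-\cA(D\partial_jK),\label{c}\\
Q(\Lambda v)&=\cB\big((D+2)DW\big)-\cA\big((D-2)DK\big).\label{d}
\end{align}
\end{lem}

\begin{proof}
Testing \eqref{v} with $\partial_jv$ gives \eqref{a}. Applying $\partial_j$ and $\Lambda+2$ to \eqref{v} gives
\begin{equation}\label{Lv}
L\partial_jv=(\partial_jW)v-(\partial_jK)v^p,\qquad L\Lambda v=2v-f,
\end{equation}
where $f=(DK)v^p-(DW+2W-2)v$. The right-hand sides are in $L^2$, so $\partial_jv,\Lambda v\in H^2$. Since $\frac N2(p+1)=N+2$, integration by parts yields
\[
\int Fv\,\Lambda v=-\cB(DF),\qquad\int Fv^p\Lambda v=-\cA\big((D-2)F\big).
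\]
Now test \eqref{Lv} with $\partial_iv$ and $\Lambda v$, using \eqref{a} to put \eqref{c} in the stated form.
\end{proof}

Under $(H_k)$, we evaluate these identities by Taylor's formula at $\xi$:
\begin{equation}\label{taylor}
W=\sum_{l\le k}h^lW_l+o(h^k),\qquad K=\sum_{l\le k}h^lK_l+o(h^k).
\end{equation}
Here $W_l,K_l$ are homogeneous polynomials of degree $l$ in $y$, so $D$ multiplies them by $l$. After division by $h^k$, the remainders and their first two derivatives tend to zero pointwise and are bounded by $C(1+|y|)^ke^{Ch|y|}$. By dominated convergence they contribute $o(h^k)$ to every integral below.

Put $A_j=I_j/(p+1)$ and $B_j=\frac12\int|y|^jw^2$. For a homogeneous polynomial $P$, the mean over the unit sphere is
\begin{equation}\label{mean}
0\ \ (\deg P\text{ odd}),\qquad\frac{\Delta P}{2N}\ \ (\deg P=2),\qquad\frac{\Delta^2P}{8N(N+2)}\ \ (\deg P=4).
\end{equation}
As $h\to0$, $\cA(P)$ and $\cB(P)$ tend to this mean times $A_{\deg P}$ and $B_{\deg P}$, respectively.

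For constant coefficients \eqref{Lv} reads $L_0\Lambda w=2w$. Pairing this with $w$ and using $L_0w=(p-1)w^p$ gives $A_0=\frac N2B_0$.

\emph{For the rest of this section assume $\nabla V(0)=0$.} Since $\nabla G(0)=0$, also $\nabla m(0)=0$. Put
\begin{gather*}
U=\nabla^2V(0),\qquad M=\nabla^2m(0),\qquad q_V=(Uy\cdot y)w,\qquad q_m=(My\cdot y)w^p,\\
\cG=B_0U-A_0M=B_0\nabla^2G(0).
\end{gather*}

\begin{lem}\label{close}
We have $\xi=o(h)$ and, in $L^2$,
\[
h^{-2}f\to q_m-2q_V,\qquad h^{-2}(v-w)\to\tfrac12L_0^{-1}(q_V-q_m).
\]
In particular, $\cA(P)$ and $\cB(P)$ are $O(h^2)$ for every odd polynomial $P$.
\end{lem}

\begin{proof}
Insert \eqref{taylor} with $k=2$ into \eqref{a}. As $\partial_jW_2$ and $\partial_jK_2$ are odd,
\[
o(h)=\cB(1)\nabla V(\xi)-\cA(1)\nabla m(\xi)=\cG\xi+o(|\xi|).
\]
Since $\cG$ is invertible, $\xi=o(h)$. Hence $h^{-2}(W-1)\to\frac12Uy\cdot y$ and $h^{-2}(K-1)\to\frac12My\cdot y$, together with first derivatives. This gives the limit of $h^{-2}f$. Next, $\phi=v-w$ is orthogonal to $\ker L_0$, and since $p>2$,
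\[
L_0\phi=(W-1)v-(K-1)v^p+O(\phi^2).
\]
Therefore $\|\phi\|_2\le Ch^2+C\|\phi\|_\infty\|\phi\|_2$, so $\|\phi\|_2=O(h^2)$. Dividing the equation by $h^2$ gives the second limit. The last assertion follows because $w$ is even.
\end{proof}

\begin{lem}\label{coer}
Let $Y=\{\zeta\in X:\zeta\perp\partial_1w,\dots,\partial_Nw,\Lambda w\}$. There is $c>0$ such that $Q(\zeta)\ge c\|\zeta\|^2$ on $Y$ for all small $h$.
\end{lem}

\begin{proof}
Otherwise, along a sequence $h\to0$, there are $\zeta_h\in Y$ with $\int(|\nabla\zeta_h|^2+W\zeta_h^2)=1$ and $\limsup Q(\zeta_h)\le0$. Pass to a weak $H^1$ limit $\zeta$, which is orthogonal to $w$, $\partial_jw$ and $\Lambda w$. Local compactness, the uniform decay of $v$, and lower semicontinuity give
\[
p\int w^{p-1}\zeta^2=\lim\big(1-Q(\zeta_h)\big)\ge1\ge\|\zeta\|^2 .
\]
So $\zeta\ne0$ and $\ip{L_0\zeta}{\zeta}\ge0$. By \eqref{ground}, $\zeta$ maximizes this form on $w^\perp$, whence $L_0\zeta$ is a multiple of $w=\frac12L_0\Lambda w$. Thus $\zeta$ lies in the span of the $\partial_jw$ and $\Lambda w$. Being orthogonal to this span, it vanishes, a contradiction.
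\end{proof}

We can now reduce the problem to a matrix.

\begin{prop}\label{red}
If $\cG$ has a negative eigenvalue, then $\psi_h$ is orbitally unstable for small $h$. Suppose instead that $\cG$ is positive definite and that, for $\delta=h$ or $\delta=h^2$, the limits
\[
\beta_j=\lim\frac{Q(\partial_jv,\Lambda v)}{h\delta},\qquad
\gamma=\lim\frac{Q(\Lambda v)}{\delta^2},\qquad f_0=\lim\frac f\delta\quad(\text{in }L^2)
\]
exist. Set
\begin{equation}\label{Gamma}
\Gamma=\gamma+\ip{f_0}{L_0^{-1}f_0}-\beta\cdot\cG^{-1}\beta .
\end{equation}
Then, for small $h$, $\psi_h$ is orbitally stable if $\Gamma>0$ and orbitally unstable if $\Gamma<0$.
\end{prop}

\begin{proof}
Let $T_j=h^{-1}\partial_jv\in X$. By \eqref{b}, $Q(T_i,T_j)\to\cG_{ij}$. The first assertion follows from Lemma \ref{crit}(ii).

By \eqref{Lv}, $Q(\Lambda v,\zeta)=\ip f\zeta$ for $\zeta\in X$. Taking $\zeta=\partial_jv$ and $\zeta=\Lambda v$ and dividing by $\delta$ shows that $f_0\perp\partial_jw,\Lambda w$. So $g=L_0^{-1}f_0$ is defined, and $2\ip gw=\ip{f_0}{\Lambda w}=0$. Put
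\[
g_h=g-\frac{\ip gv}{\ip vv}\,v\in X,\qquad Z=\delta^{-1}\Lambda v+g_h\in X .
\]
Then $g_h\to g$ and $Lg_h\to f_0$ in $L^2$. By \eqref{Lv} and $\nabla V(0)=\nabla m(0)=0$, both $LT_j$ and $LZ-2\delta^{-1}v$ tend to zero in $L^2$. Hence
\begin{equation}\label{dec}
|Q(T_j,\zeta)|+|Q(Z,\zeta)|\le o(1)\|\zeta\|_2\qquad\text{uniformly for }\zeta\in X .
\end{equation}
Taking $\zeta=g_h$, we get $Q(T_j,Z)\to\beta_j$ and
\[
Q(Z)=\delta^{-1}Q(\Lambda v,Z)+o(1)\to\gamma+\ip{f_0}g .
\]
The matrix of $Q$ on $T_1,\dots,T_N,Z$ therefore converges to
\[
\begin{pmatrix}\cG&\beta\\ \beta^T&\gamma+\ip{f_0}{g}\end{pmatrix},
\]
in which $\Gamma$ is the Schur complement of $\cG$. If $\Gamma<0$, the matrix has a negative direction, and Lemma \ref{crit}(ii) applies.

If $\Gamma>0$, the matrix is positive definite. Since $hT_j\to\partial_jw$ and $\delta Z\to\Lambda w$ in $L^2$, every $\phi\in X$ can be written as $\sum a_jT_j+tZ+\zeta$ with $\zeta\in Y$. Lemma \ref{coer} and \eqref{dec} give
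\[
Q(\phi)\ge c\big(|a|^2+t^2+\|\zeta\|^2\big)\ge c_h\|\phi\|^2
\]
with $c,c_h>0$, and Lemma \ref{crit}(i) applies.
\end{proof}

\section{Proof of Theorem \ref{t1}}

Here $W\equiv1$ and $\cG=-A_0M$. If $M$ has a positive eigenvalue, Proposition \ref{red} gives instability. So let $M$ be negative definite. Insert \eqref{taylor} with $k=4$ into \eqref{c} and \eqref{d}:
\begin{align*}
Q(\partial_jv,\Lambda v)&=-h^2\cA(\partial_jK_2)-2h^3\cA(\partial_jK_3)+O(h^4),\\
Q(\Lambda v)&=h\cA(K_1)-3h^3\cA(K_3)-8h^4\cA(K_4)+o(h^4).
\end{align*}
The quadratic term is absent from the second line because $(D-2)K_2=0$; this is why fourth derivatives enter the theorem. By Lemma \ref{close}, $\cA(\partial_jK_2)$ and $\cA(K_3)$ are $O(h^2)$, and $\cA(K_1)=\nabla m(\xi)\cdot\cA(y)=o(h^3)$. By \eqref{mean}, Proposition \ref{red} applies with $\delta=h^2$ and
\[
\beta=-\frac{A_2}N\nabla\Delta m(0),\qquad\gamma=-\frac{A_4}{N(N+2)}\Delta^2m(0),\qquad f_0=q_m .
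\]

It remains to identify $\Gamma$. Write $My\cdot y=\frac1N\Delta m(0)\,r^2+P(y)$ with $P$ harmonic; for $N=1$, $P=0$. Separation of variables and \eqref{Phi} give $L_0^{-1}(Pw^p)=\Phi_0P/r^2$. On the unit sphere $P$ has mean zero, and by \eqref{mean} the mean of $P^2$ is $2\tau/(N^2(N+2))$, where $\tau=N\sum M_{ij}^2-|\Delta m(0)|^2$. Thus
\begin{equation}\label{qq}
\ip{q_m}{L_0^{-1}q_m}=\frac{|\Delta m(0)|^2}{N^2}\int r^2w^pL_0^{-1}(r^2w^p)+\frac{2\tau}{N^2(N+2)}\int r^2w^p\Phi_0 .
\end{equation}
Substituting into \eqref{Gamma}, with $A_j=NI_j/(2(N+2))$, we obtain
\[
\Gamma=\frac{I_4}{2(N+2)^2}\,\Theta .
\]
Theorem \ref{t1} now follows from Proposition \ref{red}.\qed

\section{Proof of Theorems \ref{t2}--\ref{t4}}

For general $V$, identities \eqref{c} and \eqref{d} become
\begin{align}
Q(\partial_jv,\Lambda v)&=\sum_{l=1}^kh^l\big[(l+1)\cB(\partial_jW_l)-(l-1)\cA(\partial_jK_l)\big]+o(h^k),\label{cc}\\
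Q(\Lambda v)&=\sum_{l=1}^kh^l\big[l(l+2)\cB(W_l)-l(l-2)\cA(K_l)\big]+o(h^k).\label{dd}
\end{align}

\noindent\textbf{Case I: $\nabla V(0)\ne0$.} Let $e=\nabla V(0)$. From \eqref{b}, \eqref{cc} and \eqref{dd},
\[
Q(e\cdot\nabla v)=O(h^2),\qquad Q(e\cdot\nabla v,\Lambda v)=2hB_0|e|^2+o(h),\qquad Q(\Lambda v)=o(h).
\]
Hence $Q(\Lambda v-e\cdot\nabla v)<0$ for small $h$, and Lemma \ref{crit}(ii) proves Theorem \ref{t2}.

\medskip
\noindent\textbf{Case II: $\nabla V(0)=0$, $\Delta V(0)\ne0$.} Take $k=2$. By Lemma \ref{close}, the only term in \eqref{cc} and \eqref{dd} that is not $o(h^2)$ is $8h^2\cB(W_2)$. Proposition \ref{red} applies with $\delta=h$, $\beta=0$, $f_0=0$ and
\[
\Gamma=\gamma=\frac{4B_2}{N}\Delta V(0).
\]
This proves Theorem \ref{t3}.

\medskip
\noindent\textbf{Case III: $\nabla V(0)=0$, $\Delta V(0)=0$.} Take $k=4$; derivatives of $V$ and $m$ are evaluated at $0$ unless indicated. Expanding \eqref{a} one order further than in Lemma \ref{close} gives
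\[
\cG\xi+o(|\xi|)+\frac{h^2}{2N}\big(B_2\nabla\Delta V-A_2\nabla\Delta m\big)=o(h^2).
\]
Thus $h^{-2}\xi\to\mathbf x_1=\frac1{2N}\cG^{-1}(A_2\nabla\Delta m-B_2\nabla\Delta V)$. We take $\delta=h^2$, so that $f_0=q_m-2q_V$. In \eqref{cc} only $l=1,3$ contribute, and
\[
\beta=2B_0U\mathbf x_1+\frac{2B_2}N\nabla\Delta V-\frac{A_2}N\nabla\Delta m .
\]
In \eqref{dd} only $l=2,4$ contribute. For $l=2$, Lemma \ref{close} and $\Delta V(0)=0$ give
\begin{align*}
\cB(W_2)&=\frac{B_2}{2N}\Delta V(\xi)+\frac12\int W_2(v+w)(v-w)\\
&=h^2\Big[\frac{B_2}{2N}\nabla\Delta V\cdot\mathbf x_1+\frac14\ip{q_V}{L_0^{-1}(q_V-q_m)}\Big]+o(h^2).
\end{align*}
The term $l=4$ is given by \eqref{mean}. So $\gamma$ exists, and \eqref{Gamma} becomes
\begin{equation}\label{H}
\begin{aligned}
4\omega^3m(x_0)^{N/2}H(x_0):=\Gamma={}&6\ip{q_V}{L_0^{-1}(q_V-q_m)}+\ip{q_m}{L_0^{-1}q_m}\\
&+\frac{4B_2}N\nabla\Delta V\cdot\mathbf x_1-\beta\cdot\cG^{-1}\beta\\
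&+\frac{3B_4\Delta^2V-A_4\Delta^2m}{N(N+2)} .
\end{aligned}
\end{equation}
The positive factor on the left refers to the data before normalization. Proposition \ref{red} proves Theorem \ref{t4}.\qed

\medskip
\noindent\textbf{Remark 3:} After separating variables as in \eqref{qq}, the three lines of \eqref{H} give the terms $H_2$, $H_3$, $H_4$ of \cite[Section 4]{LWY}. In normalized variables their vector $\mathbf c_0$ is $-\beta/(2B_0)$. The arXiv text prints $\nabla\Delta m\cdot\mathbf x_1$ in $H_3$, where its own preceding calculation gives $\nabla\Delta V\cdot\mathbf x_1$, as above.

\section{Appendix A}

We prove Lemma \ref{crit}. Here $h$ is fixed and constants may depend on it. In the variable $y$, after removing the factor $e^{i\lambda t/h}$ and rescaling time, \eqref{nls} becomes
\[
i\dot\Psi=S'(\Psi),\qquad S(\Psi)=\int\Big[\frac12|\nabla\Psi|^2+\frac12W|\Psi|^2-\frac K{p+1}|\Psi|^{p+1}\Big].
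\]
For $H^1$ data there is a unique maximal solution, continuous in $H^1$ and $C^1$ in $H^{-1}$. It conserves $S$ and $\|\Psi\|_2$, and it is global if it stays bounded in $H^1$ \cite[Chapter 4]{C}. As $p>2$, the Hessian $S''$ is locally Lipschitz on $H^1$.

Let $L_-=\Delta-W+Kv^{p-1}$ and $Q_-(b)=-\ip{L_-b}b$. The essential spectrum of $-L_-$ lies in $[\lambda,\infty)$, and $L_-v=0$ with $v>0$. Hence $0$ is its lowest eigenvalue and is simple, so $Q_-(b)\ge c\|b\|^2$ on $X$.

Near the orbit of $v$, write
\[
\Psi=e^{i\theta}(\rho v+z),\qquad\rho e^{i\theta}=\frac{\int\Psi v}{\int v^2},\quad\rho>0,\qquad z=a+ib,\quad a,b\in X .
\]
The conserved quantity $\sigma=\|\Psi\|_2^2-\|v\|_2^2$ equals $(\rho^2-1)\|v\|_2^2+\|z\|_2^2$. Thus $\rho-1=O(\|z\|^2+|\sigma|)$, and since $S'(v)=0$, Taylor's formula gives
\begin{equation}\label{en}
2S(\Psi)-2S(v)=Q(a)+Q_-(b)+O(\|z\|^3+|\sigma|).
\end{equation}

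\begin{proof}[Proof of (i)]
As long as $\|z\|$ is below a fixed small number, \eqref{en} gives
\[
\|z\|^2\le C\big(|S(\Psi)-S(v)|+|\sigma|\big).
\]
The right-hand side is conserved and tends to zero as $\Psi(0)\to v$. By continuity in time, $z$ and $\rho-1$ stay small, and the solution is global.
\end{proof}

\begin{proof}[Proof of (ii)]
Fix $\kappa>0$ with $Q(\phi)+\kappa^2Q_-(\phi)<0$. For small $s>0$ take $z(0)=s(1+i\kappa)\phi$ and $\theta(0)=0$, and choose $\rho(0)$ so that $\sigma=0$. By \eqref{en}, $S(\Psi)<S(v)$, so $z$ never vanishes. Suppose that $\psi_h$ is stable. Then $\sup_{t\ge0}\|z\|\to0$ as $s\to0$, and \eqref{en} gives
\begin{equation}\label{neg}
Q(a)+Q_-(b)\le C\|z\|^3 .
\end{equation}
All constants below are independent of $s$ and $t$.

Let $\hat a\in X$ solve $-L_-\hat a=a$, and set
\[
R=\ip a{\hat a}^{1/2},\qquad J=\ip ab .
\]
Then $\|\hat a\|\le CR\le C'\|z\|$. The Cauchy--Schwarz inequality for $Q_-$ gives
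\[
J^2\le R^2Q_-(b),\qquad\|a\|_2^2\le CR\|a\| .
\]
Since $Q(a)\ge c\|a\|^2-C\|a\|_2^2$, the last inequality and \eqref{neg} imply $\|z\|\le CR$. So $R$ is comparable to $\|z\|$.

The equation for $\Psi$ reads
\[
i(\dot\rho v+\dot z)-\dot\theta(\rho v+z)=-La-iL_-b+O(R^2)\quad\text{in }H^{-1}.
\]
Testing its real part with $v$ gives $\dot\theta=O(R)$. Hence, modulo multiples of $v$,
\[
\dot a=-L_-b+O(R^2),\qquad\dot b=La+O(R^2).
\]
Test these equations with $\hat a,b,a\in X$ and use \eqref{neg}:
\[
R\dot R=J+O(R^3),\qquad\dot J=Q_-(b)-Q(a)+O(R^3)\ge\frac{2J^2}{R^2}-CR^3 .
\]
The ratio $\mu=J/R^2$ is bounded, and $\dot\mu=\dot J/R^2-2\mu\dot R/R$. Therefore, for some $C_1>0$,
\[
\dot R\ge(\mu-C_1R)R,\qquad\dot\mu\ge-C_1R .
\]
Its initial value $\mu_0=\kappa\|\phi\|_2^2/\ip\phi{\hat\phi}>0$ does not depend on $s$. Put $C_2=2C_1/\mu_0$, and take $s$ so small that $(C_1+C_2)R\le\mu_0/2$ for all $t\ge0$. Whenever $\mu+C_2R\ge\mu_0$, we have
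\[
\dot R\ge\frac{\mu_0}2R\qquad\text{and}\qquad\frac d{dt}(\mu+C_2R)\ge0 .
\]
Since $\mu+C_2R>\mu_0$ at $t=0$, this holds for all $t\ge0$. Then $R(t)\ge R(0)e^{\mu_0t/2}$, contradicting the boundedness of $R$.
\end{proof}

\end{document}
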